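\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Remarkx}{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
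\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\tE}{\widetilde E}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{$G$-symmetric spectra, incomplete transfers and incomplete norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that symmetric spectra with an action of a finite group $G$ model the equivariant stable homotopy theory of every transfer system, and in particular of every $G$-representation universe. For every compatible system of norms, the model structure can be chosen so that these norms are homotopical on flat spectra and strictly commutative ring spectra are equivalent to algebras over the corresponding $N_\infty$-operad. We also prove that compatibility is necessary, and that no localization of this kind exists for the circle group.
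\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Equivariant stable homotopy theory for a finite group $G$ involves two choices: which transfers a $G$-spectrum should have, and which multiplicative norms a commutative ring spectrum should have. By work of Blumberg and Hill \cite{BH15,BH22}, these are recorded by two transfer systems $\fa$ and $\fm$, subject to a compatibility condition which expresses that norms distribute over transfers. A $G$-representation universe $\cV$ determines an additive transfer system $\fa(\cV)$, but in general there are many others \cite{Rub21b}.

One of the simplest point-set categories for this purpose is that of $G$-symmetric spectra, i.e., of $G$-objects in the symmetric spectra of \cite{HSS00}. Hausmann \cite{Hau17} gave it a model structure for every $G$-set universe $\cU$, and proved that this is Quillen equivalent to the $G$-orthogonal spectra of \cite{MM02} indexed on $\R[\cU]$. For the full $N$-fixed universes, with $N$ a normal subgroup, he also derived the norm on flat spectra and constructed model structures on commutative algebras. Linearized universes already miss examples for $G=C_4$. If $\lambda$ is the faithful two-dimensional representation, the universe $(\R\oplus\lambda)^\infty$ has a transfer from $1$ to $C_4$ but none from $C_2$ to $C_4$. In contrast, if $\R[\cU]$ contains a free orbit, then so does $\cU$, and $\R[\cU]$ is complete.

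The stable homotopy theory of an arbitrary transfer system has since been constructed by other means. Blumberg and Hill \cite{BH19} build it from algebras over $N_\infty$-operads, and Bantelmann \cite{Ban25} gives Segal models for incomplete infinite loop spaces. Cnossen, Lenz and Linskens \cite{CLL23,CLL24} prove a universal property for the $\infty$-categories $\Sp_\fa(H)$, $H\leq G$, of spectral Mackey functors with transfers in $\fa$. Norms are treated $\infty$-categorically in \cite{CHLL24,HJS26}. As for strictly commutative rings, Guti\'errez and White \cite{GW18} compare them to algebras over a complete $N_\infty$-operad, and Lenz, Linskens and P\"utzst\"uck \cite{LLP25} identify Hausmann's commutative rings for the complete universe with normed algebras. Both comparisons concern the case in which all norms and transfers are present.

\subsection*{Arbitrary systems of transfers}
Our first result removes the restriction on the universe, without changing the category or its flat cofibrations.

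\begin{thmx}[Model structures, Theorems \ref{theo:model}, \ref{theo:ident} and \ref{theo:orth}]
For every finite group $G$ and every transfer system $\fa$, there is a monoidal model structure on $G$-symmetric spectra whose cofibrations are the flat ones and whose symmetric monoidal $\infty$-category is $\Sp_\fa(G)$. If $\fa=\fa(\cV)$ for any $G$-representation universe $\cV$, it is Quillen equivalent to $G$-orthogonal spectra indexed on $\cV$.
\end{thmx}

The model structures of \cite{Hau17} see the $m$-th level of a spectrum through its fixed points for graph subgroups of $G\times\Sigma_m$, and transfers arise from inverting permutation spheres. We instead use subgroups which meet $\Sigma_m$ in a product of large transitive groups. The inclusions between these groups form a finite diagram, and by localizing we force this diagram to be a transfer map. The main work is to show that nothing else is created.

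\subsection*{Multiplicative properties}
The way in which $G$ may permute the transitive factors is a second parameter of the construction. It controls the norms.

\begin{thmx}[Norms and commutative algebras, Theorems \ref{theo:norm}, \ref{theo:alg} and \ref{theo:genuine}]
Let $(\fm,\fa)$ be any compatible pair. The model structures above can be chosen, for $G$ and its subgroups, so that the following hold.
\begin{enumerate}[(i)]
\item For every inclusion $J\leq H$ in $\fm$, the norm $N_J^H$ preserves weak equivalences between flat spectra.
\item A positive variant lifts to commutative $G$-symmetric ring spectra, and these are Quillen equivalent to the algebras over any $N_\infty$-operad for $\fm$.
\end{enumerate}
If $\fa$ is complete, the homotopy theory in (ii) is that of $N_\infty$-algebras in Hausmann's model of genuine $G$-spectra.
\end{thmx}

Thus every kind of $N_\infty$-ring spectrum can be made strictly commutative. This includes $E_\infty$-rings in genuine $G$-spectra with no norms at all.

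\subsection*{Necessity of the hypotheses}
In Section \ref{sec:sharp} we show that the two remaining hypotheses cannot be dropped. If the norms in $\fm$ extend from finite sets to symmetric monoidal functors on $\Sp_\fa$, then $(\fm,\fa)$ is compatible (Theorem \ref{theo:necessary}). For the circle group, and hence for every compact Lie group of positive dimension, the system of genuine equivariant stable categories is not a localization of the levelwise homotopy theory of symmetric spectra (Theorem \ref{theo:circle}).

\begin{Remarkx}
Our weak equivalences differ from those of \cite{Hau17}, even for the trivial group (Remark \ref{rem:different}), and the Quillen equivalence to orthogonal spectra is a zig-zag. We prove left properness but not right properness. We also do not compare our commutative rings with normed algebras in the $\infty$-categorical sense. The point-set techniques, in particular the filtrations of smash powers and the analysis of free quotients, are adapted from \cite{Hau17,HHR16}.
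\end{Remarkx}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Incomplete $G$-spectra}

\subsection{Transfer systems}
Except in Section \ref{sec:circle}, $G$ is a finite group. A \emph{transfer system} $\fa$ is a partial order $\leq_\fa$ on the subgroups of $G$ which refines inclusion, is invariant under conjugation, and satisfies $K\cap L\leq_\fa L$ whenever $K\leq_\fa H$ and $L\leq H$. The \emph{complete} transfer system $\fc$ is inclusion itself. A finite $H$-set is \emph{$\fa$-admissible} if all its stabilizers $K$ satisfy $K\leq_\fa H$. Admissible sets are closed under restriction, subsets, finite sums and products, and induction along inclusions in $\fa$.

\begin{Def}[Compatibility, \cite{BH22}]
A pair $(\fm,\fa)$ of transfer systems is \emph{compatible} if the coinduced $H$-set $\map_J(H,T)$ is $\fa$-admissible whenever $J\leq_\fm H$ and $T$ is an $\fa$-admissible $J$-set.
\end{Def}
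Every $\fa$ is part of a compatible pair, since we may take $\fm$ to be equality.

\subsection{$G$-categories and Mackey functors}
By a \emph{$G$-category} $\cC$ we always mean a presentable one. This is a contravariant functor $G/H\mapsto\cC(H)$ from the orbit category to presentable $\infty$-categories and left adjoints, such that the restrictions have left adjoints $H\ltimes_K-$ satisfying the double coset formula. A natural transformation is \emph{cocontinuous} if it preserves colimits and inductions. There is a closed tensor product of $G$-categories, which corepresents functors that are cocontinuous in each variable \cite{MW22}. Tensoring preserves adjunctions between cocontinuous functors. A commutative algebra for this product is called a \emph{monoidal $G$-category}. It is given by presentably symmetric monoidal structures on the $\cC(H)$, compatible with restriction and satisfying the projection formula.

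If $\cC$ is pointed, projection to the trivial double coset gives a transformation
\[ \pr:\res^H_K(H\ltimes_KY)\to Y. \]
We call $\cC$ \emph{$\fa$-stable} if each $\cC(H)$ is stable and, for all $K\leq_\fa H$, the map $\pr$ exhibits $H\ltimes_K-$ as a right adjoint of $\res^H_K$. We use the following standard test for this Wirthm\"uller isomorphism.

\begin{Lemma}\label{lem:wirth}
A monoidal $G$-category with stable values is $\fa$-stable if and only if for all $K\leq_\fa H$ there is a map $c:\one\to H\ltimes_K\one$ such that $\pr\circ\res^H_K(c)$ is an equivalence.
\end{Lemma}
\begin{proof}
If the adjunction exists, its unit provides $c$. Conversely, define $\eta_X=c\otimes X:X\to H\ltimes_K\res^H_KX$. The first triangle composite is $(\pr\circ\res c)\otimes\res X$. The second is $c\otimes(H\ltimes_KY)$ followed by the projection of $(H\ltimes_K\one)\otimes(H\ltimes_KY)$ to the summand for the diagonal of $H/K\times H/K$. The projection formula in the second factor identifies it with $H\ltimes_K((\pr\circ\res c)\otimes Y)$. Both composites are equivalences.
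\end{proof}

Let $\Sp_\fa(H)$ be the $\infty$-category of product preserving functors to spectra from the category of spans $A\leftarrow Z\to A'$ of finite $H$-sets in which $Z\to A'$ has $\fa$-admissible fibers. It is compactly generated by the orbits $\Sigma^\infty H/K_+$. The next result is \cite[Thms.~B and C, Cor.~E]{CLL24}, combined with stabilization as in \cite{CLL23}.

\begin{Theorem}[Cnossen--Lenz--Linskens]\label{theo:cll}
The $G$-category $\Sp_\fa$ is $\fa$-stable. For every $\fa$-stable $\cC$, evaluation at the sphere is an equivalence from the $G$-category of cocontinuous functors $\Sp_\fa\to\cC$ to $\cC$.
\end{Theorem}

Tensoring preserves stability and adjunctions. So $\cC\otimes\Sp_\fa$ is $\fa$-stable for every $\cC$, and by the theorem it is the universal $\fa$-stable $G$-category under $\cC$. Consequently $\Sp_\fa$ is an idempotent algebra, and it is the initial $\fa$-stable monoidal $G$-category. Admissible orbits are self-dual in it, by the Wirthm\"uller isomorphism.

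For a based $H$-space $A$ we have the tom Dieck splitting of the mapping spectrum
\begin{equation}\label{eq:tomdieck}
\map(\one,\Sigma^\infty A)\simeq\bigoplus_{(K),\ K\leq_\fa H}\Sigma^\infty(A^K)_{hW_HK}.
\end{equation}
Indeed, if $A=T_+$ for a finite $H$-set $T$, the left side is the group completion of the groupoid of admissible $H$-sets over $T$. The formula is then the Barratt--Priddy--Quillen theorem, and it extends to all $A$ by colimits.

\subsection{Geometric fixed points}
Let $\cC$ be a monoidal $G$-category with stable values. An object of $\cC(H)$ is \emph{properly induced} if it is a sum of objects induced from proper subgroups. We write
\[ \phi^H:\cC(H)\to\Phi^H\cC \]
for the symmetric monoidal quotient by the localizing ideal that these objects generate. If $\cP_H$ is the family of proper subgroups, this is the smashing localization $\tE\cP_H\wedge-$. Its local objects are those that restrict to zero on all proper subgroups. By induction on the order of $H$, the functors $\phi^K\res^H_K$ for $K\leq H$ are therefore jointly conservative.

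The category $\Phi^H\Sp_\fa$ is compactly generated by its unit. By \eqref{eq:tomdieck} for $A=\tE\cP_H$, it is the $\infty$-category $\Sp$ of spectra.

\section{Level model structures}

\subsection{Recollections on $G$-symmetric spectra}\label{sec:recoll}
We work with symmetric spectra of simplicial sets and use the notation of \cite[Sec.~2]{Hau17}. Thus $X(M)$ is the value of $X$ on a finite set $M$, and the free spectrum $\mathscr F_M=\mathscr F_MS^0$ satisfies
\[ (\mathscr F_M\wedge Y)(M')\cong\bigvee_{\iota:M\hookrightarrow M'}Y(M'-\iota M). \]
A map of $H$-symmetric spectra is a \emph{flat cofibration} if it is one after forgetting the action. The pushout product of a flat cofibration with a flat cofibration, or with a monomorphism, is again a flat cofibration or a monomorphism, respectively \cite[Thm.~5.3.7]{HSS00}.

A flat spectrum $X$ has a natural skeleton filtration by flat cofibrations. Its quotients are the semi-free spectra $\mathscr G_m\overline X_m$, where $\overline X_m=X_m/L_mX$, and
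\begin{equation}\label{eq:semifree}
(\mathscr G_m\overline X_m\wedge Y)(M)\cong\bigvee_{S\subseteq M,\ |S|=m}\overline X(S)\wedge Y(M-S).
\end{equation}

The norm $N_J^H$ is the smash power indexed by $H/J$. It is symmetric monoidal and transitive in the subgroups. It also has the following properties, cf.\ \cite[Sec.~A.3]{HHR16} and \cite[Sec.~6.2]{Hau17}.
\begin{enumerate}[(N1)]
\item The restriction $\res^H_KN_J^HX$ is a smash product, over double cosets, of the norms $N^K_{K\cap hJh^{-1}}$ of restricted conjugates of $X$.
\item The norm of a wedge is the wedge of the norms and a properly induced spectrum. The norm of a properly induced spectrum is properly induced.
\item For a flat cofibration $X\to X'$ of flat spectra, $N_J^HX\to N_J^HX'$ is a finite composite of flat cofibrations. The last one has quotient $N_J^H(X'/X)$, and the other quotients are properly induced.
\end{enumerate}

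\subsection{Evaluation on patterns}\label{sec:patterns}
Until the end of Section \ref{sec:monoidal} we fix a compatible pair $(\fm,\fa)$, and we put $n=|G|$. For a finite set $T$, let $P(T)=T\sqcup\{x,y,u,v\}$ be the poset generated by
\[ t<y\quad(t\in T),\qquad x<y<u,\qquad x<v. \]
We realize this poset by permutation groups. Let $A_d$ be a set with $d$ elements, and for $|T|=n$ put
\[ M(T)=(A_3\times A_5)^T\times A_7\times A_{11}\times A_{13}\times A_{17}. \]
Each $p\in P(T)$ determines a decomposition of $M(T)$ into \emph{factors}. For $p\in\{x,y,u,v\}$ the factors are the $n$ copies of $A_3\times A_5$, together with
\[
\begin{array}{ll}
x:\ A_7,\ A_{11},\ A_{13},\ A_{17};\qquad & y:\ A_7\times A_{11},\ A_{13},\ A_{17};\\[2pt]
u:\ A_7\times A_{11}\times A_{13},\ A_{17};\qquad & v:\ A_7,\ A_{11},\ A_{13}\times A_{17}.
\end{array}
\]
The decomposition for $t\in T$ is obtained from that for $y$ by splitting the $t$-th copy of $A_3\times A_5$ into two factors. Then $p\leq q$ if and only if the decomposition for $p$ refines that for $q$. We let $\Gamma_p\leq\Sigma_{M(T)}$ be the product of the symmetric groups of the factors for $p$. It acts transitively on $M(T)$, and $p\leq q$ implies $\Gamma_p\leq\Gamma_q$.

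\begin{Def}[Frames and patterns]
A \emph{frame} is a finite set $B$ of \emph{blocks}, together with an $n$-element set $T_b$ for each $b\in B$. A \emph{pattern} $j$ is a frame together with elements $p_b\in P(T_b)$. A \emph{morphism} $j'\to j$ consists of an injection $\alpha:B\to B'$ and bijections $\sigma_b:T'_{\alpha b}\to T_b$ with $\sigma_b(p'_{\alpha b})\leq p_b$.

An \emph{$H$-frame} or \emph{$H$-pattern} is a frame or pattern with an action of $H$, such that $B$ is an $\fm$-admissible $H$-set and each $T_b$ is an $\fa$-admissible $H_b$-set.
\end{Def}

Such $H$-patterns are closed under restriction, disjoint union, passage to invariant sets of blocks, and induction along inclusions in $\fm$. For a pattern $j$ we put
\[ M(j)=\bigsqcup_{b\in B}M(T_b),\qquad \Gamma(j)=\prod_{b\in B}\Gamma_{p_b},\qquad F(j)=\mathscr F_{M(j)}/\Gamma(j). \]
We also refer to the subsets $M(T_b)$ as blocks. They are the orbits of $\Gamma(j)$, and they all have the same cardinality. We have $F(\emptyset)=\bS$ and $F(j\sqcup j')\cong F(j)\wedge F(j')$. The \emph{evaluation} of $X$ on $j$ is
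\[ X\ev j=\map(F(j),X)=X(M(j))^{\Gamma(j)}. \]
If $j$ is an $H$-pattern and $X$ an $H$-symmetric spectrum, this is a based $H$-simplicial set.

\begin{Lemma}\label{lem:free}
There is an isomorphism
\[ F(j)\ev{j'}\cong\bigvee_{(\alpha,\sigma):j'\to j}S^{B'-\alpha B}, \]
equivariant for the automorphisms of $j$ and $j'$.
\end{Lemma}
\begin{proof}
The simplicial set $F(j)(M(j'))$ is the wedge of the spheres $S^{M(j')-\iota M(j)}$ over the $\Gamma(j)$-orbits of injections $\iota:M(j)\to M(j')$. The orbit of $\iota$ is fixed by $\Gamma(j')$ if and only if the image of $\iota$ is invariant and $\Gamma(j')$ acts on it through $\iota\Gamma(j)\iota^{-1}$. In that case $\iota$ takes blocks to blocks, since all blocks have the same size. By Lemma \ref{lem:groups}, the fixed orbits therefore correspond to the morphisms $j'\to j$. The $\Gamma(j')$-fixed points of the corresponding sphere are $S^{B'-\alpha B}$.
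\end{proof}

\subsection{Level equivalences}
\begin{Def}
A map $X\to Y$ of $H$-symmetric spectra is a \emph{level equivalence} if $X\ev j^K\to Y\ev j^K$ is a weak equivalence for all $K\leq H$ and all $K$-patterns $j$.

The spectra $H\ltimes_KF(j)$ are called \emph{generators}. A generator is \emph{positive} if $j$ has a $K$-fixed block. The \emph{projective} and the \emph{positive cofibrations} are generated by the maps $Z\wedge(\partial\Delta^q\to\Delta^q)_+$, where $Z$ is a generator or a positive generator, respectively.
\end{Def}

Generators are flat. The functors $(-)\ev j^K$ preserve wedges, pushouts along monomorphisms, filtered colimits, diagonals of simplicial objects and smash products with simplicial sets. So the transfer criterion applies to them. It gives a left proper, combinatorial, simplicial model structure with the projective cofibrations and the level equivalences. The colimits just listed are homotopy colimits in it.

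By the double coset formula, restrictions and smash products of generators are wedges of generators. In particular the model structure is monoidal. For an $H$-pattern $j$ we have $(H\ltimes_KX)\ev j\cong H\ltimes_K(X\ev j)$, so both restriction and induction preserve level equivalences.

\begin{Prop}[Flatness]\label{prop:flat}\leavevmode
\begin{enumerate}[(i)]
\item Smashing with a flat spectrum preserves level equivalences.
\item Smashing with any spectrum preserves level equivalences between flat spectra.
\item Every norm $N_J^H$ preserves level equivalences between flat spectra.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $X$ be flat and let $j$ be a $K$-pattern. The subsets of $M(j)$ invariant under $K\ltimes\Gamma(j)$ are the $M(i)$ for $K$-subpatterns $i\subseteq j$. By \eqref{eq:semifree}, the skeleton filtration of $X$ induces a finite filtration of $(X\wedge Y)\ev j^K$ with associated graded
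\[ \bigvee_{j=i\sqcup i'}\overline X\ev i^K\wedge Y\ev{i'}^K. \]
This proves (i). Take $Y=\bS$ and induct on the number of blocks. We see that a level equivalence of flat spectra induces weak equivalences on all $\overline X\ev i^K$, and (ii) follows.

For (iii) we induct on $|H|$. By (N1) and (i), it suffices to consider $(N_J^HX)\ev j^H$ for an $H$-pattern $j$. The functor $(-)\ev j^H$ vanishes on properly induced spectra. So by (N3), the norms of the skeleta of $X$ give a finite filtration with quotients $(N_J^H\mathscr G_m\overline X_m)\ev j^H$. By \eqref{eq:semifree}, the value of $N_J^H\mathscr G_m\overline X_m$ on $M(j)$ is a wedge over $H/J$-indexed families of disjoint $m$-element subsets. A family is fixed by $H\ltimes\Gamma(j)$ if and only if it consists of the translates of $M(i)$ for a $J$-subpattern $i$. The fixed points of that summand are the smash product of $\overline X\ev i^J$ with a sphere, so the claim follows as for (ii).
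\end{proof}

Let $\cL(H)$ be the $\infty$-category of the level model structure. We can identify $H$-symmetric spectra with diagrams on the action groupoid of $G/H$, which is strictly functorial in the orbit. Localizing the flat objects then makes $\cL$ a monoidal $G$-category. The double coset and projection formulas hold because they hold on the point-set level.

\section{Stable model structures}

\subsection{Stable equivalences}
Let $T$ be an $\fa$-admissible $J$-set with $n$ elements. The spectra $F(p)=\mathscr F_{M(T)}/\Gamma_p$ and the quotient maps between them form a $J$-equivariant diagram on $P(T)$. For a $J$-invariant subposet $Q$ we write $F[Q]=\hocolim_{p\in Q}F(p)$ for the Bousfield--Kan homotopy colimit. Since $(S^{M(T)})^{\Gamma_p}=S^1$, there are compatible maps $\varepsilon:S^1\wedge F(p)\to\bS$. They induce $\varepsilon:S^1\wedge F[Q]\to\bS$.

\begin{Def}[Relations]\label{def:rel}
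The \emph{basic $J$-relations} are the following maps, for all $T$ as above:
\begin{enumerate}[(a)]
\item $*\to F(u)$ and $*\to F(v)$;
\item $F[T]\to F[T\cup\{y\}]$;
\item $F[(T-t)\cup\{x\}]\to F[(T-t)\cup\{x,y\}]$, for $t\in T^J$;
\item $\varepsilon:S^1\wedge F[\{x,u,v\}]\to\bS$.
\end{enumerate}
An \emph{$H$-relation} is the norm $N_J^H$ of a basic $J$-relation, for some $J\leq_\fm H$. Let $R_H$ be the set of maps $H\ltimes_K(F(j)\wedge\rho)$, where $K\leq H$, $j$ is a $K$-pattern and $\rho$ is a $K$-relation. The \emph{stable equivalences} are the weak equivalences of the left Bousfield localization of the level model structure at $R_H$. A spectrum is \emph{acyclic} if it is stably equivalent to a point.
\end{Def}

Informally, (b) and (c) say that $F(x)$ and the $F(t)$ are $n+1$ lines in general position in the $n$-dimensional space $F(y)$. The line $F(x)$ is then a diagonal, and (a) and (d) identify it with $S^{-2}$.

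The next lemma is the only place where the construction uses compatibility.

\begin{Lemma}\label{lem:cells}
The source and target of an $H$-relation are finite complexes with cells $H\ltimes_KF(j)\wedge\Delta^q_+$, where $K\leq_\fa H$.
\end{Lemma}
\begin{proof}
Smash products commute with diagonals. Hence $N_J^HF[Q]$ is the homotopy colimit, over the $H$-poset $\map_J(H,Q)$, of the spectra $F(j)$ for patterns $j$ on the frame $H\times_JT\to H/J$. Its cells are indexed by orbits of simplices of $\map_J(H,\operatorname{nerve}Q)$. For $N_J^H(S^1\wedge F[Q])$ they are indexed by orbits of simplices of $\map_J(H,S^1\times\operatorname{nerve}Q)$. The $J$-set $P(T)$ is $\fa$-admissible. So in each degree both simplicial sets are coinduced from $\fa$-admissible $J$-sets, and they are $\fa$-admissible by compatibility.
\end{proof}

\begin{Lemma}\label{lem:closure}
Stable equivalences are preserved by induction, by restriction and by smashing with flat spectra. Smashing with any spectrum preserves stable equivalences between flat spectra.
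\end{Lemma}
\begin{proof}
A colimit preserving functor between level $\infty$-categories preserves stable equivalences once it takes the localizing set to stable equivalences. This applies directly to induction, and to $F(j)\wedge-$ for an $H$-pattern $j$.

For the other claims we induct on $|H|$. By (N1), the restriction of a relation to a proper subgroup $K$ of $H$ is a smash product of $K$-relations. It is therefore a stable equivalence by the inductive hypothesis. The double coset formula now shows that restrictions of maps in $R_H$ are stable equivalences, which proves the claim for restriction. By the projection formula, smashing with any generator preserves stable equivalences. The same then holds for every projectively cofibrant spectrum. Projective replacement and Proposition \ref{prop:flat} give the remaining statements.
\end{proof}

Hence the localizations $\cE(H)$ of the $\cL(H)$ form a monoidal $G$-category $\cE$.

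\begin{Prop}\label{prop:stable}
The $G$-category $\cE$ is $\fa$-stable.
\end{Prop}
\begin{proof}
For every $\fa$-admissible $H$-set $T$ with $n$ elements, (a) and (d) give $S^2\wedge F(x)\simeq\one$ in $\cE(H)$. So $S^1$ is invertible and $\cE(H)$ is stable.

Given $K\leq_\fa H$, let $T$ be the union of $H/K$ and $n-[H:K]$ fixed points, and let $t=eK$. By (b) we have $F(y)\simeq\bigvee_{s\in T}F(s)$. We obtain a map
\[ c:F(x)\to F(y)\simeq\bigvee_{s\in T}F(s)\to H\ltimes_KF(t) \]
in $\cE(H)$. The composite $\pr\circ\res^H_K(c)$ is the map from $F(x)$ to the cofiber of $\bigvee_{s\neq t}F(s)\to F(y)$. It is an equivalence by the basic $K$-relation (c). In particular $F(t)\simeq S^{-2}$ in $\cE(K)$, and Lemma \ref{lem:wirth} applies to $S^2\wedge c$.
\end{proof}

\subsection{The model structures}
\begin{Theorem}[Stable model structures]\label{theo:model}
The stable equivalences, together with either the flat, the projective or the positive cofibrations, define a left proper, combinatorial and stable model structure on $H$-symmetric spectra. Each of these is monoidal, is enriched over based $H$-simplicial sets, and satisfies the monoid axiom of \cite{SS00}.
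\end{Theorem}
\begin{proof}
The projective model structure is the Bousfield localization of Definition \ref{def:rel}. In particular the class of stable equivalences is accessible. Pushouts along monomorphisms and filtered colimits are homotopy colimits. So the monomorphisms that are stable equivalences are closed under pushout and transfinite composition, and left properness will be automatic. By Smith's theorem \cite[Thm.~1.7]{Bek00}, it remains to show that a map $f$ with the right lifting property for the cofibrations is a stable equivalence. In the flat case $f$ is a level equivalence.

In the positive case, the mapping cone $C$ of $f$ has $C\ev j^K\simeq *$ whenever $j$ has a $K$-fixed block. Let $D=S^1\wedge F[\{x,u,v\}]$ for the trivial $H$-set $T$, and let $\Hom$ be the internal hom of $\cL(H)$. If $i$ is an $H$-pattern with one block, then
\[ \Hom(F(i),C)\ev j^K\simeq C\ev{j\sqcup i}^K\simeq * \]
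for all $j$. Hence $\Hom(D,C)\simeq *$. For local $Z$, the map $\varepsilon^*:Z\to\Hom(D,Z)$ is an equivalence by (d) and Lemma \ref{lem:closure}. By naturality of $\varepsilon^*$, every map from $C$ to a local object is null. So $C$ is acyclic, and $f$ is a stable equivalence because $\cE(H)$ is stable.

In all three cases, pushout products of cofibrations with cofibrations, or with monomorphisms of based $H$-simplicial sets, are cofibrations. By stability, a monomorphism is a stable equivalence if and only if its quotient is acyclic. The rest of the pushout product axiom, the unit axiom and the monoid axiom therefore follow from Lemma \ref{lem:closure}.
\end{proof}

\begin{Remark}[Spaces]
The model structures transfer to $H$-symmetric spectra of spaces along the singular complex functor. Indeed, the realization of a monomorphism is levelwise a relative equivariant CW-complex. So the singular complex takes pushouts along such maps, and transfinite composites of these pushouts, to homotopy colimits for the level equivalences. The adjunction unit is always a level equivalence. Hence the transfer criterion holds and the adjunction is a Quillen equivalence.
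\end{Remark}

\begin{Remark}\label{rem:different}
The group $\Gamma(j)$ has no fixed points on $M(j)$, so $\mathscr F_1S^1$ is level equivalent to a point. In the model structures of \cite{HSS00,Hau17} for universes with a fixed point, it is equivalent to $\bS$. Here its role is played by the spectrum $D$ of the last proof.
\end{Remark}

\subsection{Identification of the homotopy theory}
\begin{Theorem}\label{theo:ident}
The unique map of monoidal $G$-categories $\Sp_\fa\to\cE$ is an equivalence.
\end{Theorem}

As in the usual comparison of stabilizations through bispectra \cite{Hov01}, we pass through an intermediate category, namely $\cK=\cL\otimes\Sp_\fa$. We use the same name for an object of $\cL$ and its image in $\cK$.

The generators generate $\cK(H)$ as a localizing subcategory. To see this, note that the localizing subcategories they generate form a monoidal $G$-subcategory. It is $\fa$-stable by Lemma \ref{lem:wirth}, so it is everything by the universal property of $\cK$.

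Let $\cN(H)\subseteq\cK(H)$ be the localizing subcategory generated by the cofibers of the maps in $R_H$. By Lemma \ref{lem:closure}, these are ideals, closed under restriction and induction. The quotient $\cK/\cN$ is $\fa$-stable by Lemma \ref{lem:wirth}. Cocontinuous functors from it to an $\fa$-stable $G$-category are the same as cocontinuous functors from $\cL$ that invert the sets $R_H$. The same is true of $\cE$, so Proposition \ref{prop:stable} gives
\begin{equation}\label{eq:quot}
\cE\simeq\cK/\cN.
\end{equation}

For $Y\in\cK(H)$, let $\hom(Y,-):\cK(H)\to\Sp_\fa(H)$ be the right adjoint of $-\otimes Y$. It commutes with restriction.

\begin{Lemma}\label{lem:hom}\leavevmode
\begin{enumerate}[(i)]
\item For an $H$-pattern $j$, the functor $\hom(F(j),-)$ preserves colimits and inductions. It takes $X\in\cL(H)$ to $\Sigma^\infty X\ev j$.
\item Let $Y$ be $F(j)$ or the cofiber of $F(j)\wedge\rho$, for an $H$-pattern $j$ and an $H$-relation $\rho$. Then for all $X\in\cK(H)$ the natural map
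\[ \phi^H\hom(Y,X)\to\map(\phi^HY,\phi^HX) \]
is an equivalence.
\end{enumerate}
\end{Lemma}
\begin{proof}
The functor $-\wedge F(j)$, from the $H$-category of based spaces to the restriction of $\cL$, has the cocontinuous right adjoint $(-)\ev j$. Tensoring this adjunction with $\Sp_\fa$ gives (i).

The object $\hom(Y,\tE\cP_H\wedge X)$ restricts to zero on proper subgroups. So its image under $\phi^H$ is $\map(Y,\tE\cP_H\wedge X)\simeq\map(\phi^HY,\phi^HX)$. This defines the map in (ii), and identifies its fiber with $\phi^H\hom(Y,(E\cP_H)_+\wedge X)$. For $Y=F(j)$ the fiber vanishes by (i). It also vanishes for $Y=H\ltimes_KY'$ with $K\leq_\fa H$ proper. In that case $\hom(Y,-)$ takes values in objects coinduced from $K$, and these are induced by the Wirthm\"uller isomorphism. The objects $Y$ for which the fiber vanishes form a thick subcategory, so Lemma \ref{lem:cells} finishes the proof.
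\end{proof}

Let $\cI_H\subseteq\Phi^H\cK$ be the localizing subcategory generated by $\phi^H\cN(H)$. It is generated by the cofibers of the maps $\phi^H(F(j)\wedge\rho)$, for $H$-patterns $j$ and $H$-relations $\rho$. In other words, it is the localizing ideal generated by the cofibers of the maps $\phi^H\rho$.

\begin{Prop}\label{prop:geometric}
The unit functor $\Sp\to\Phi^H\cK/\cI_H$ is an equivalence.
\end{Prop}
\begin{proof}
We first describe $\Phi^H\cK$. Let $\cJ_H$ be the category of $H$-patterns and equivariant morphisms, symmetric monoidal under disjoint union. Put $E(j)=S^{B/H}\wedge F(j)$. The maps $\varepsilon$ and the inclusion $S^{B/H}=(S^B)^H\subseteq S^B$ give $H$-maps $E(j)\to\bS$. Together with the quotient maps, they make $E$ a symmetric monoidal functor from $\cJ_H$ to flat $H$-symmetric spectra. By Lemma \ref{lem:free}, it induces isomorphisms
\[ \cJ_H(j',j)_+\wedge S^{B'/H}\cong E(j)\ev{j'}^H. \]
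By Lemma \ref{lem:hom}, the objects $\phi^HE(j)$ are compact generators of $\Phi^H\cK$, and $E$ induces equivalences
\[ \Sigma^\infty\cJ_H(j',j)_+\simeq\map(\phi^HE(j'),\phi^HE(j)). \]
So $E$ extends to a symmetric monoidal equivalence from the category of spectral presheaves on $\cJ_H$, with Day convolution, to $\Phi^H\cK$.

Let $\cA_H\subseteq\cJ_H$ be the full subcategory of patterns with transitive set of blocks. An object of $\cJ_H$ is a finite family of objects of $\cA_H$. A morphism discards some members and maps the others by morphisms of $\cA_H$. Thus $\cJ_H$ is the free symmetric monoidal category with terminal unit on $\cA_H$. Symmetric monoidal functors $\cJ_H\to\cC$ are therefore the same as functors $\cA_H\to\cC_{/\one}$; this is the dual of \cite[Prop.~2.1.3.9, Prop.~2.2.4.9 and Thm.~2.4.3.18]{Lur17}.

Now let $\cC$ be a stable, presentably symmetric monoidal $\infty$-category. We have shown that symmetric monoidal left adjoints $\Phi^H\cK/\cI_H\to\cC$ correspond to those functors $e:\cA_H\to\cC_{/\one}$ whose extension inverts all $\phi^H\rho$. We must show that the space of these functors is contractible.

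The category $\cA_H$ is fibered over the groupoid of transitive $H$-frames. The fiber over $H\times_JT\to H/J$ is the poset $P(T)^J=P(S)$, where $S=T^J$. In the cell structure of Lemma \ref{lem:cells}, the $H$-fixed simplices span the homotopy colimit over $Q^J$, and the other cells are properly induced. So the relations belonging to this frame impose exactly the following conditions on $e:P(S)\to\cC_{/\one}$:
\begin{enumerate}[(a)]
\item $e(u)\simeq e(v)\simeq0$;
\item $\bigoplus_{s\in S}e(s)\to e(y)$ is an equivalence;
\item $e(x)\oplus\bigoplus_{s\neq t}e(s)\to e(y)$ is an equivalence for all $t\in S$;
\item $e(u)\sqcup_{e(x)}e(v)\to\one$ is an equivalence.
\end{enumerate}
A diagram $P(S)\to\cC$ satisfying (a) and (b) is the same as a collection of objects $e(x)$ and $e(s)$ together with a map $e(x)\to\bigoplus_se(s)\simeq\prod_se(s)$. Condition (c) says that each component $e(x)\to e(s)$ is an equivalence. So evaluation at $x$ identifies the diagrams satisfying (a)--(c) with $\cC$. This also holds if $S$ is empty.

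The subposet $\{x,u,v\}$ is cofinal in $P(S)$, so $\colim e\simeq\Sigma e(x)$. A lift to $\cC_{/\one}$ satisfying (d) is thus an equivalence $\Sigma e(x)\simeq\one$. Hence the space of solutions over each frame is contractible. The space we want is the limit of these spaces over the groupoid of frames, so it is contractible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ident}]
Using \eqref{eq:quot}, we identify $\cE(H)$ with the right orthogonal of $\cN(H)$ in $\cK(H)$. Let $L$ be the localization functor, which commutes with restriction. The functor in question is $d\mapsto L(d\otimes\one)$, and its right adjoint is $U=\hom(\one,-)$.

Let $X\in\cE(H)$ and let $Y$ be the cofiber of $F(j)\wedge\rho$. Then $\hom(Y,X)=0$, since $\cN(H)$ is an ideal. By Lemma \ref{lem:hom}, $\phi^HX$ is therefore right orthogonal to $\cI_H$, and
\[ \phi^HUX\simeq\map(\one,\phi^HX). \]
Since $\phi^H$ also takes $\cN(H)$ into $\cI_H$, it commutes with the two localizations. So $\phi^H$ takes the unit $d\to UL(d\otimes\one)$ to the unit at $\phi^Hd$ of the adjunction in Proposition \ref{prop:geometric}, which is an equivalence. This holds for all subgroups, so the unit is an equivalence.

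If $UX=0$, the displayed formula and Proposition \ref{prop:geometric} show that $\phi^K\res^H_KX=0$ for all $K\leq H$. Hence $X=0$. So $U$ is conservative, and the adjunction is an equivalence.
\end{proof}

\section{Monoidal properties and the norm}\label{sec:monoidal}

By the monoid axiom and \cite[Thm.~4.1]{SS00}, the three stable model structures lift to modules and to associative algebras. We now turn to norms and commutative algebras.

\subsection{Homotopical properties of the norm}
\begin{Theorem}\label{theo:norm}
For $J\leq_\fm H$, the norm $N_J^H$ takes stable equivalences between flat $J$-symmetric spectra to stable equivalences between flat $H$-symmetric spectra.
\end{Theorem}
\begin{proof}
Flatness is part of (N3). Geometric fixed points are monoidal and jointly conservative. So by (N1) it suffices to show, for all $J\leq_\fm H$, that $\Psi=\phi^HN_J^H$ inverts stable equivalences between flat spectra.

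By Proposition \ref{prop:flat}, $\Psi$ defines a symmetric monoidal functor $\cL(J)\to\Phi^H\cE$. It preserves sums by (N2) and cofiber sequences by (N3). As the target is stable, it preserves all colimits. So we only need to show that it inverts the maps in $R_J$. By (N2) it vanishes on properly induced spectra. The remaining maps are $F(j)\wedge\rho$ for a $J$-relation $\rho$. These are inverted because $N_J^H\rho$ is an $H$-relation, by transitivity of $\leq_\fm$.
\end{proof}

\subsection{Model structures on commutative algebras}
Let $\cF_r$ be the family of subgroups of $G\times\Sigma_r$ consisting of the graphs of those homomorphisms $H\to\Sigma_r$ which define $\fm$-admissible $H$-sets. An \emph{$N_\infty$-operad for $\fm$} is an operad $\cO$ in $G$-simplicial sets such that $\cO(r)$ is a universal space $E\cF_r$ for every $r$. Such operads exist \cite{BP21,GW18,Rub21a}.

\begin{Theorem}[Commutative algebras]\label{theo:alg}
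The positive stable model structure lifts to the algebras over every operad in $G$-simplicial sets, with weak equivalences and fibrations detected on underlying spectra. In particular it lifts to commutative $G$-symmetric ring spectra. If $\cO$ is an $N_\infty$-operad for $\fm$, the forgetful functor from commutative ring spectra to $\cO$-algebras is a right Quillen equivalence.
\end{Theorem}

The main input is Lemma \ref{lem:isotropy}. It says that for positively cofibrant $X$ and every $(G\times\Sigma_r)$-symmetric spectrum $Y$, the map
\begin{equation}\label{eq:orbits}
(E\cF_r)_+\wedge_{\Sigma_r}(X^{\wedge r}\wedge Y)\to(X^{\wedge r}\wedge Y)/\Sigma_r
\end{equation}
is a level equivalence. This is the purpose of the fixed block in a positive generator. It is an analog of the condition $V^H\neq0$ in the positive model structures of \cite{MM02,HHR16}.

\begin{proof}[Proof of Theorem \ref{theo:alg}, existence]
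Let $X$ be positively cofibrant and acyclic, and let $r\geq1$. The skeleta of $E\cF_r$ filter the source of \eqref{eq:orbits} by monomorphisms. The quotients are wedges of suspensions of spectra $G\ltimes_H(X^{\wedge R}\wedge Y)$, where $R$ is a non-empty $\fm$-admissible $H$-set and $H$ acts on $Y$ through the graph. These are acyclic by Theorem \ref{theo:norm} and Lemma \ref{lem:closure}. So $(X^{\wedge r}\wedge Y)/\Sigma_r$ is acyclic for every $Y$.

Let $f$ be an acyclic positive cofibration with quotient $X$, and let $A\to A'$ be a pushout of the free algebra map on $f$. By \cite[Prop.~7.32]{Har10}, the underlying map of spectra is a countable composite of pushouts of maps $(f^{\square r}\wedge Y_r)/\Sigma_r$, for $r\geq1$ and certain $(G\times\Sigma_r)$-symmetric spectra $Y_r$. These maps are monomorphisms, because the pushout power $f^{\square r}$ is a flat cofibration. Their quotients $(X^{\wedge r}\wedge Y_r)/\Sigma_r$ are acyclic. Hence $A\to A'$ is a stable equivalence, and the transfer criterion applies.
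\end{proof}

We compare categories of algebras by the following form of the monadicity argument.

\begin{Lemma}\label{lem:criterion}
Consider a Quillen adjunction between two such categories of algebras, possibly for different model structures on spectra. Suppose that its right adjoint is given on underlying spectra by a right Quillen equivalence. If the derived unit is an equivalence on the free algebras on wedges of positive generators, then the adjunction is a Quillen equivalence.
\end{Lemma}
\begin{proof}
Filtered colimits and geometric realizations of algebras are formed on underlying spectra, the latter as diagonals. Both preserve all weak equivalences. Hence the forgetful functors of $\infty$-categories preserve sifted colimits. They are also conservative, so the derived right adjoint has both properties.

It follows that the algebras on which the derived unit is an equivalence are closed under sifted colimits. The free algebras in the statement are closed under coproducts, and the mapping spaces out of them detect equivalences. So they generate all algebras under sifted colimits. Thus the derived unit is always an equivalence, and the derived right adjoint is conservative.
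\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:alg}, rectification]
On the free $\cO$-algebra on a positively cofibrant $X$, the derived unit is the wedge over $r$ of the maps \eqref{eq:orbits} with $Y=\bS$. So Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{Cor}
For $J\leq_\fm H$, the derived norm of a commutative $J$-symmetric ring spectrum is naturally equivalent to the derived norm of its underlying spectrum.
\end{Cor}
\begin{proof}
On commutative rings the norm is left adjoint to restriction, which is right Quillen. Our positive cofibrations are positive flat cofibrations in the sense of \cite{Hau17}. So cofibrant commutative rings have flat underlying spectra, by the convenience property in \cite[Sec.~6.3]{Hau17}. Now apply Theorem \ref{theo:norm}.
\end{proof}

\section{Comparison to other models}

\subsection{$G$-orthogonal spectra}
Let $\cV$ be a $G$-representation universe, which as in \cite{MM02} contains the trivial representation. Its transfer system $\fa(\cV)$ consists of the inclusions $K\leq H$ for which $H/K$ embeds $H$-equivariantly into $\cV$.

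\begin{Theorem}[Quillen equivalence to $G$-orthogonal spectra]\label{theo:orth}
Let $(\fm,\fa)$ be a compatible pair with $\fa=\fa(\cV)$. Then the stable model structures of Theorem \ref{theo:model} present the same symmetric monoidal $\infty$-category as $G$-orthogonal spectra indexed on $\cV$. They are connected to that model category by a zig-zag of Quillen equivalences.
\end{Theorem}
\begin{proof}
Let $\Sp_\cV$ be the monoidal $G$-category of orthogonal spectra indexed on the restrictions of $\cV$. By Theorem \ref{theo:ident}, we must identify it with $\Sp_\fa$. An embedding of $H/K$ into a finite dimensional $V\subset\cV$ gives a Pontryagin--Thom map $S^V\to H/K_+\wedge S^V$. Its desuspension satisfies the condition of Lemma \ref{lem:wirth}. So there is a map $\Sp_\fa\to\Sp_\cV$ of monoidal $G$-categories.

Choose a finite dimensional $W$ with $\cV\cong W^\infty$. The objects $S^{-kW}\wedge H/K_+$ are compact generators of $\Sp_\cV(H)$, and maps between them are computed by stabilizing with respect to $S^W$. By \cite[Cor.~2.22]{Rob15}, $\Sp_\cV(H)$ is therefore the universal presentably symmetric monoidal $\infty$-category under based $H$-spaces in which $S^W$ is invertible; cf.\ \cite[App.~C]{GM23}.

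The sphere $S^W$ is a finite complex with $\fa$-admissible isotropy, so it is dualizable in $\Sp_\fa(H)$. Its geometric fixed points are spheres, so its evaluation map is an equivalence and it is invertible. We obtain symmetric monoidal left adjoints $\Sp_\cV(H)\to\Sp_\fa(H)$, natural in the orbit $G/H$. They commute with induction on suspension spectra, and hence on all objects by the projection formula. Both composites are the identity, by the two universal properties.

Finally, $G$-orthogonal spectra are Quillen equivalent to a combinatorial simplicial model category by \cite[Thm.~3.3.3]{SS03}. An equivalence between the $\infty$-categories of two such model categories is induced by a zig-zag of Quillen equivalences \cite[Rem.~A.3.7.7]{Lur09}.
\end{proof}

\subsection{$N_\infty$-algebras in genuine $G$-spectra}
For complete $\fa$ there is an explicit multiplicative comparison with Hausmann's model.

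\begin{Theorem}\label{theo:genuine}
Let $\cO$ be an $N_\infty$-operad for a transfer system $\fm$, and let $\cU$ be a complete $G$-set universe. Commutative $G$-symmetric ring spectra, with the model structure for the pair $(\fm,\fc)$, are Quillen equivalent to $\cO$-algebras in $G$-symmetric spectra with the $G^\cU$-stable equivalences of \cite{Hau17}.
\end{Theorem}
\begin{proof}
On Hausmann's side, we take as positive generators the spectra $G\ltimes_H\mathscr F_B$ with $B^H\neq\emptyset$. A map with the right lifting property for the associated cofibrations induces an isomorphism on naive homotopy groups. It is thus a $G^\cU$-stable equivalence \cite[Sec.~3.7]{Hau17}, and Smith's theorem gives a positive model structure. The existence part of Theorem \ref{theo:alg} and Lemmas \ref{lem:criterion} and \ref{lem:isotropy} hold for it by the same proofs, with single points as blocks and all finite $H$-sets admissible. Here Lemma \ref{lem:closure} and Theorem \ref{theo:norm} are replaced by the same statements for $G^\cU$-stable equivalences, which are proved in \cite[Secs.~5.2, 6.1 and 6.2]{Hau17}.

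Let $D_0=F[\{x,u,v\}]$ for the trivial set $T$. The map $\varepsilon:S^1\wedge D_0\to\bS$ makes $\mathscr F_B\mapsto D_0^{\wedge B}$ a simplicial, strong symmetric monoidal functor on free symmetric spectra. Its left Kan extension $\Theta$ is a strong symmetric monoidal left adjoint endofunctor of symmetric spectra. We apply it to $H$-objects.

For the pair $(\fc,\fc)$, the spectrum $D_0^{\wedge B}$ is projectively cofibrant for every finite $H$-set $B$, and positively cofibrant if $B^H\neq\emptyset$. Hausmann's projective stable model structure is the localization of his level model structure at the inductions of the maps $S^{B'}\wedge\mathscr F_{B\sqcup B'}\to\mathscr F_B$. The functor $\Theta$ takes such a map to $D_0^{\wedge B}\wedge\varepsilon^{\wedge B'}$, and $\varepsilon^{\wedge B'}$ is a smash product of relations. So $\Theta$ is left Quillen from Hausmann's model to ours for $(\fc,\fc)$, in both the projective and the positive version. The identity is likewise left Quillen from our model for $(\fm,\fc)$ to that for $(\fc,\fc)$, since it preserves generators and relations.

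All three models present the $G$-category $\Sp_\fc$. For ours this is Theorem \ref{theo:ident}. For Hausmann's it follows from \cite[Sec.~7.1]{Hau17} and the proof of Theorem \ref{theo:orth}. Both derived functors are cocontinuous and preserve the sphere, so they are equivalences by Theorem \ref{theo:cll}.

Being strong monoidal, both functors induce Quillen adjunctions on $\cO$-algebras, and their lifts commute with the forgetful functors. Let $X$ be a wedge of positive generators in one of the two sources. For an $\fm$-admissible $H$-set $R$, the spectrum $X^{\wedge R}$ is again a wedge of generators. The skeleta of the $\cO(r)$ therefore show that the free $\cO$-algebra on $X$ is a projectively cofibrant spectrum. So its derived unit as an algebra is its derived unit as a spectrum. By Lemma \ref{lem:criterion}, both adjunctions of $\cO$-algebras are Quillen equivalences. Theorem \ref{theo:alg} completes the zig-zag.
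\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

\subsection{Compatibility}
The derived norms of Theorem \ref{theo:norm} are symmetric monoidal, and they take $\Sigma^\infty T_+$ to $\Sigma^\infty\map_J(H,T)_+$. No model can provide such functors for an incompatible pair.

\begin{Theorem}\label{theo:necessary}
Let $\fm$ and $\fa$ be arbitrary transfer systems. Suppose that for all $J\leq_\fm H$ there is a symmetric monoidal functor $\Sp_\fa(J)\to\Sp_\fa(H)$ which takes $\Sigma^\infty T_+$ to $\Sigma^\infty\map_J(H,T)_+$ for every finite $J$-set $T$. Then $(\fm,\fa)$ is compatible.
\end{Theorem}
\begin{proof}
Admissible sets are dualizable, and dualizability passes to monoidal images and to retracts. So it suffices to show that $Z=\Sigma^\infty H/K_+$ is dualizable only if $K\leq_\fa H$.

Suppose that $Z$ is dualizable and $K\not\leq_\fa H$. The coevaluation has the form $c:\one\to H\ltimes_KY$, where $Y$ is the restriction of the dual. We claim that
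\[ \map\bigl(\one,H\ltimes_K(\tE\cP_K\wedge Y)\bigr)=0 \]
for every $Y\in\Sp_\fa(K)$. It is enough to check this for suspension spectra. There it follows from \eqref{eq:tomdieck}, since the space in question has contractible fixed points at all subgroups not conjugate to $K$.

The map $H\ltimes_KY\to H\ltimes_K(\tE\cP_K\wedge Y)$ becomes an equivalence under $\phi^K\res^H_K$. So $\phi^K\res^H_K(c)$ is null. But this is the coevaluation of the non-zero spectrum $\Sigma^\infty(H/K)^K_+$, a contradiction.
\end{proof}

\subsection{Compact Lie groups}\label{sec:circle}
For a compact Lie group $H$, consider $H$-symmetric spectra of spaces. Let $\mathcal S_H$ be their localization at the maps which are genuine $(H\times\Sigma_m)$-equivalences in every level $m$. For finite groups, all the homotopy theories in \cite{Hau17} and in this paper are left Bousfield localizations of $\mathcal S_H$. These localizations are compatible with restriction and with smashing by based $H$-spaces. We write $\bT$ for the circle group and $\Sp^\bT$ for the $\infty$-category of genuine $\bT$-spectra.

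\begin{Theorem}\label{theo:circle}
There is no pair of functors $\Lambda:\mathcal S_\bT\to\Sp^\bT$ and $\Lambda_1:\mathcal S_1\to\Sp$ with fully faithful right adjoints such that $\Lambda\bS\simeq\bS$, $\res\circ\Lambda\simeq\Lambda_1\circ\res$, and $\Lambda$ commutes with smashing by based $\bT$-CW complexes.
\end{Theorem}
\begin{proof}
Suppose there is such a pair, with right adjoints $U$ and $U_1$. The trivial action functor $\triv:\mathcal S_1\to\mathcal S_\bT$ is left adjoint to the levelwise fixed points $(-)^\bT$. A closed subgroup of $\bT\times\Sigma_m$ that surjects onto $\bT$ contains $\bT\times1$. Hence the counit $\triv(X^\bT)\to X$ becomes an equivalence after smashing with $\tE\cP_\bT$. It follows that
\begin{equation}\label{eq:circle}
\phi^\bT\Lambda\triv\bigl((UY)^\bT\bigr)\simeq\phi^\bT\Lambda UY\simeq\phi^\bT Y
\end{equation}
for every genuine $\bT$-spectrum $Y$.

Consider the functor which takes $Z\in\mathcal S_1$ to the spectrum with Borel $\bT$-action underlying $\Lambda\triv Z$. It preserves colimits and inverts the $\Lambda_1$-equivalences. So it factors through a colimit preserving functor on $\Sp$. This takes $\bS$ to $\bS$ with the trivial action, so it is the trivial action functor.

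Let $Y=F(E\bT_+,H\Q)$ and $Y'=F(\bT_+,H\Q)$. By the previous paragraph and the Yoneda lemma, the restriction $(UY)^\bT\to(UY')^\bT$ is obtained by applying $U_1$ to $F(B\bT_+,H\Q)\to H\Q$. This map has a unital section. By adjunction, the unit $\bS\to Y$ therefore factors through $\Lambda\triv((UY')^\bT)$. By \eqref{eq:circle}, the geometric fixed points of that spectrum are $\phi^\bT Y'=0$. So the ring spectrum $\phi^\bT Y$ vanishes. But its homotopy ring is obtained from $H^{-*}(B\bT;\Q)=\Q[c]$ by inverting the Euler classes of the non-trivial characters. This gives $\Q[c^{\pm1}]\neq0$, a contradiction.
\end{proof}

\appendix
\section{Technical lemmas}

The first lemma computes the maps between the orbits $\Sigma_{M(T)}/\Gamma_p$ of Section \ref{sec:patterns}. A bijection $\sigma:T\to T'$ induces a bijection $M(\sigma):M(T)\to M(T')$.

\begin{Lemma}\label{lem:groups}
Let $p\in P(T)$ and $q\in P(T')$. A bijection $g:M(T)\to M(T')$ satisfies $g\Gamma_pg^{-1}\leq\Gamma_q$ if and only if $g\in\Gamma_q\cdot M(\sigma)$ for a bijection $\sigma:T\to T'$ with $\sigma(p)\leq q$. This $\sigma$ is unique.
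\end{Lemma}
\begin{proof}
The `if' direction is clear. For the converse, write $M(T)=\prod_iM_i$ for the decomposition belonging to $p$. We first show that every $\Gamma_p$-invariant equivalence relation on $M(T)$ is the kernel of the projection to a set of factors.

Suppose two equivalent points differ in the $i$-th coordinate. Since $|M_i|\geq3$, some permutation of $M_i$ fixes one of these two coordinates and moves the other. So there are two equivalent points that differ only in the $i$-th coordinate. The group $\Gamma_p$ acts transitively on such pairs, so all such pairs are equivalent. The relation is therefore the kernel of the projection to those factors in which equivalent points never differ.

Now let $M'_k$ be a factor for $q$. The kernel of $\pr_k\circ g$ is $\Gamma_p$-invariant. So $\pr_k\circ g$ is the projection to a set $I_k$ of factors, followed by a bijection. The sets $I_k$ cover all factors because $g$ is injective, and they are disjoint by counting elements.

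If $|M'_k|=15$, then $I_k$ consists of one factor of order $15$, or of the two factors of orders $3$ and $5$. If $|M'_k|$ is $3$ or $5$, then $I_k$ is the unique factor of that order. This determines a bijection $\sigma:T\to T'$. For the other $k$, the set $I_k$ consists of the factors whose order divides $|M'_k|$. Hence $M(\sigma)$ carries the decomposition for $p$ to a refinement of that for $q$, with the same sets $I_k$. So $\sigma(p)\leq q$. Moreover $gM(\sigma)^{-1}$ acts separately on each $M'_k$, so it lies in $\Gamma_q$. Finally, the sets $I_k$ depend only on the coset $\Gamma_qg$, and they determine $\sigma$.
\end{proof}

\begin{Lemma}\label{lem:isotropy}
For every positively cofibrant $G$-symmetric spectrum $X$ and every $(G\times\Sigma_r)$-symmetric spectrum $Y$, the map \eqref{eq:orbits} is a level equivalence.
\end{Lemma}
\begin{proof}
Let $j$ be an $H$-pattern with set of blocks $B$. Put $\Pi=H\ltimes\Gamma(j)$ and $Z=(X^{\wedge r}\wedge Y)(M(j))$. We claim the following.
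\begin{enumerate}[(1)]
\item The group $\Sigma_r$ acts freely on $Z$ away from the basepoint.
\item If the graph of a homomorphism $\alpha:\Pi\to\Sigma_r$ fixes a simplex other than the basepoint, then $\alpha$ factors through $H$ and defines an $\fm$-admissible $H$-set.
\end{enumerate}
These imply the lemma. By (1) and \cite[Lem.~A.1]{Hau17}, $(Z/\Sigma_r)^\Pi$ is the quotient of $\bigvee_\alpha Z^{\operatorname{graph}(\alpha)}$ by a free $\Sigma_r$-action. The same holds for $(E\cF_r)_+\wedge Z$. By (2), the graph of $\alpha$ has contractible fixed points on $E\cF_r$ whenever the summand for $\alpha$ is non-trivial. So the map between the two wedges is a weak equivalence, and so is the map between their free quotients.

To prove the claims we may pass from retracts to cell complexes. So we assume that $X$ is built by attaching positive cells in countably many stages. The filtration of $X^{\wedge r}\wedge Y$ by total degree is by monomorphisms. Passing to its associated graded does not change the stabilizers of simplices away from the basepoint. Hence we may assume that
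\[ X=\bigvee_{c\in C}F(i_c)\wedge S^{q_c}, \]
where $C$ is a $G$-set and $(i_c)$ is an equivariant family of patterns. By positivity, we can choose a block of each $i_c$, equivariantly in $c$.

A simplex of $Z$ away from the basepoint determines elements $c_1,\dots,c_r\in C$. It also determines an injection $\bigsqcup_kM(i_{c_k})\to M(j)$, up to the action of $\prod_k\Gamma(i_{c_k})$. Let $S_1,\dots,S_r\subseteq M(j)$ be the images of the chosen blocks. These sets are pairwise disjoint, and each has the cardinality of a block. They depend $(\Pi\times\Sigma_r)$-equivariantly on the simplex. This proves (1).

If the simplex is fixed by the graph of $\alpha$, then $\gamma S_k=S_{\alpha(\gamma)k}$ for all $\gamma\in\Pi$. Suppose that $S_k$ meets a block $M(T_b)$ of $j$ without being equal to it. Then $S_k$ contains a point outside this block. That point is fixed by $\Gamma_{p_b}$, so by disjointness $\Gamma_{p_b}$ preserves $S_k$. Since $\Gamma_{p_b}$ is transitive on $M(T_b)$, we get $M(T_b)\subsetneq S_k$. This is impossible, as the two sets have the same cardinality.

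So every $S_k$ is a block of $j$. Consequently $\alpha$ is trivial on $\Gamma(j)$, and $k\mapsto S_k$ is an $H$-equivariant embedding of $\{1,\dots,r\}$ into the $\fm$-admissible $H$-set $B$. This proves (2).
\end{proof}

\end{document}
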